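\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\bun}{\mathrm{bundle}}
\newcommand{\lot}{\mathrm{lot}}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\DSIC}{\mathrm{DSIC}}
\title{Combinatorial Auctions and a Risk Averse Seller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A risk averse seller maximizes the expectation of a concave function of her revenue. Sundararajan and Yan showed that, for identical items and regular values, one auction is approximately optimal for all such sellers at once, and they asked for mechanisms in more combinatorial settings. We answer this question for any number of buyers whose valuations are subadditive over independent items.

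We first consider a seller whose utility function is known. For arbitrary distributions, three mechanisms together achieve a constant fraction of the optimal Bayesian incentive compatible utility: one price on the grand bundle, a menu of single-item lotteries, and a risk neutral mechanism for a truncated instance. Only the lotteries depend on the utility function, and they cannot be replaced by prices.

We then turn to mechanisms that do not know the utility function. For regular item values, one mechanism is a constant approximation for every concave utility. For arbitrary item values in $[1,h]$, the best possible factor is $\Theta(\log h/\log\log h)$.

The mechanisms can be made sequential, truthful in expectation and ex post individually rational, at a cost linear in the risk neutral approximation factor of sequential pricing. For XOS valuations over finite type spaces this cost is a constant.
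\end{abstract}

\section{Introduction}\label{sec:intro}

Revenue-optimal auctions for several distinct items are complicated, but simple auctions approximate them well when item values are independent. This is known for one additive buyer \cite{BILW14}, for one subadditive buyer \cite{RW15}, and for many buyers \cite{CDW16,CZ17,DKL20}. All of these guarantees concern expected revenue. They do not rule out an auction that earns nothing on almost every run, so they say little to a seller who holds the auction once. We model such a seller in the standard way: she has a concave utility function $u$ and maximizes $\E[u(\text{revenue})]$. The buyers are risk neutral.

Work on risk averse sellers has mostly concerned single-parameter problems. Es\H{o} and Fut\'o \cite{EF99} showed that a seller who may pay the buyers can pass all of her risk to them. Sundararajan and Yan \cite{SY10} and Bhalgat, Chakraborty and Khanna \cite{BCK11} gave approximately optimal multi-unit auctions without such payments. The only multi-parameter guarantee of this kind that we know of is also in \cite{BCK11}. It covers unit-demand buyers and a known utility function, and its benchmark is the best deterministic dominant strategy mechanism. A separate line of work studies risk averse buyers \cite{FHH13,CGMP18}.

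\paragraph{Known Utility Function:}
We compare against every Bayesian incentive compatible (BIC), interim individually rational mechanism that never pays a buyer. The last restriction is taken from \cite{BCK11}, where it is shown that such payments can raise the seller's utility by an unbounded factor. Let $\alpha$ be the factor by which sequential pricing approximates the optimal \emph{expected revenue}. We give a $(10\alpha+25)$-approximation for every concave $u$ and all distributions (Theorem~\ref{thm:known}). It is truthful in expectation and ex post individually rational. Against dominant strategy mechanisms, deterministic sequential pricing suffices, which extends the constant-factor approximation of \cite{BCK11} from unit-demand to XOS buyers.

For expected revenue, deterministic prices are approximately optimal even against BIC mechanisms. Risk aversion changes this.

\smallskip\noindent\emph{Example.} There is one buyer and one item. Fix an integer $K\ge2$ and let $u(x)=x^{1/\log_2K}$, so that $u(K^k)=2^k$. The value is $K^k$ with probability $2^{-k}$ for $k=1,\dots,K$, and is $0$ otherwise. Every posted price has expected utility at most $2$. Now offer $K$ lotteries, where lottery $k$ awards the item with probability $k/K$ and charges the winner the average of $K^1,\dots,K^k$. A buyer of value $K^k$ likes lottery $k$ best, and on winning he pays at least $K^{k-1}$. The seller's expected utility is at least $\sum_k2^{-k}(k/K)2^{k-1}>K/4$. So no distribution over prices is a constant approximation.

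\begin{table}[t]
\centering\small
\begin{tabular}{|l||c|c|c|}
\hline
Seller's utility and item values & Benchmark & Approximation factor & Theorem\\ \hline
Known, arbitrary values & $\OPT$ & $10\alpha+25$ & \ref{thm:known}(a)\\ \hline
Known, arbitrary values & $\OPT_{\DSIC}$ & $10\alpha+18$, deterministic & \ref{thm:known}(b)\\ \hline
Unknown, regular values & $u(\Rev)$ & $10\alpha+28$ & \ref{thm:regular}\\ \hline
Unknown, values in $\{0\}\cup[1,h]$ & $\OPT$ & $O(\alpha+\log h/\log\log h)$ & \ref{thm:range}(a)\\
 & & lower bound $\Omega(\log h/\log\log h)$ & \ref{thm:range}(b)\\ \hline
\end{tabular}
\caption{Results for subadditive buyers with independent items. For sequential mechanisms and finite type spaces, $\alpha=O(1)$ for XOS and $\alpha=O(\log\log m)$ for subadditive valuations on $m$ items. If a BIC mechanism is acceptable, all rows but the second hold with $\alpha=2$ on every subadditive instance.}
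\label{tab:results}
\end{table}

\paragraph{Unknown Utility Function, Regular Values:}
Sundararajan and Yan \cite{SY10} introduced \emph{utility-oblivious} mechanisms, which must work for all concave $u$ simultaneously. They obtained a constant factor for multi-unit auctions with regular values, and listed more combinatorial auction settings as an open direction \cite[Section 6]{SY10}. We obtain a constant factor for subadditive buyers whose values for single items are regular (Theorem~\ref{thm:regular}). The benchmark is $u(\Rev)$, the utility of receiving the optimal expected revenue with certainty. By Jensen's inequality, this also bounds mechanisms that pay the buyers.

\paragraph{Unknown Utility Function, Arbitrary Values:}
Without regularity, no constant factor is possible \cite{SY10}. We determine the loss as a function of the range $h$ of the item values: it is $\Theta(\log h/\log\log h)$ (Theorem~\ref{thm:range}). The lower bound needs only one buyer and one item. The upper bound holds for any number of buyers and items.

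Table~\ref{tab:results} collects the results. We have not optimized the constants, and we make no claims about running time. For sequential mechanisms with general subadditive buyers, we inherit the factor $O(\log\log m)$ from the risk neutral result that we cite. Any improvement to that result carries over.

\subsection{Overview of Techniques}

Everything is organized around one number $L$, the median of the largest value that any buyer has for the grand bundle. It does not depend on $u$. An item value above $L$ is \emph{huge}, and the expected number of huge values in the whole auction is below one. We therefore apply $u$ to the payment of each buyer with a huge value separately, and apply Jensen's inequality to the total of the other payments. Counting huge payments separately is an idea used in \cite{BCK11}, and splitting by item values is the core--tail decomposition of \cite{LY13,BILW14}.

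For a buyer with a huge value, we bound the interim payment type by type, rather than in expectation. The bound is the payment in a single-parameter mechanism for his favorite item, plus twice his value for the other items (Lemma~\ref{lem:marginal}). This is a pointwise relative of the marginal mechanism arguments of \cite{HN17,RW15}, and the split into favorite and other items follows \cite{CDW16}. Because the bound is pointwise, we can apply $u$ to it. A menu of lotteries then collects this payment with little risk.

For the remaining buyers we run a risk neutral mechanism unchanged. Its revenue need not be concentrated, because an early purchase can affect all later ones. However, whatever has happened so far, the expected future revenue is at most the optimal revenue. A stopping argument turns this into a guarantee for every concave $u$ (Lemma~\ref{lem:stop}).

\paragraph{Organization:}
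Section~\ref{sec:prelim} defines the model. Section~\ref{sec:known} treats a known utility function and develops the lemmas used throughout. Section~\ref{sec:unknown} treats an unknown utility function. Three supporting proofs appear in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Valuations:} There are $n$ buyers and $m$ items. Buyer $i$ has a type $t_i=(t_{i1},\dots,t_{im})$, and all $nm$ coordinates are independent, with known joint distribution $D$. His value $v_i(t_i,S)$ for a set $S$ is finite and depends only on the coordinates in $S$. It is monotone and subadditive in $S$, and is zero on the empty set. Such valuations are called \emph{subadditive over independent items} \cite{RW15}. They are \emph{XOS} if each $t_{ij}$ is a nonnegative vector and $v_i(t_i,S)=\max_k\sum_{j\in S}t_{ij}^{(k)}$, which includes additive and unit-demand buyers. We write $V_{ij}=v_i(t_i,\{j\})$ and $V_i=v_i(t_i,[m])$.

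\smallskip\noindent\textbf{Truthfulness:} A mechanism is BIC if truthful reporting maximizes a buyer's expected value minus payment when the others are truthful. It is \emph{truthful in expectation} (TIE) if this holds for all reports of the others. It is \emph{dominant strategy incentive compatible} (DSIC) if it also holds for every outcome of the mechanism's coins. Individual rationality (IR) is \emph{interim} if it holds in expectation given the buyer's type, and \emph{ex post} if it holds in every outcome. As usual, an indifferent buyer takes the option that the mechanism recommends. We write $p_i$ for buyer $i$'s payment and $P_i(t_i)=\E[p_i\mid t_i]$.

\smallskip\noindent\textbf{Utility and Benchmarks:} A \emph{utility function} is a continuous, nondecreasing, concave $u$ on $[0,\infty)$ with $u(0)=0$. Then $u(x)/x$ is nonincreasing, so
\[
u(x+y)\le u(x)+u(y)\qquad\text{and}\qquad u(cx)\le c\,u(x)\quad(c\ge1).
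\]
Let $\U(\M)=\E[u(\sum_ip_i)]$. A mechanism is \emph{admissible} if it is BIC and interim IR and its payments are nonnegative. Let $\OPT$ be the supremum of $\U(\M)$ over admissible mechanisms, and $\OPT_{\DSIC}$ the supremum over those that are DSIC and ex post IR. We assume that these are finite. If $X\le\sum_kc_k\U(\M_k)$, then running $\M_k$ with probability proportional to $c_k$ gives utility at least $X/\sum_kc_k$. We call this \emph{mixing} the mechanisms.

Let $\Rev=\Rev(D)$ be the optimal expected revenue of a BIC, interim IR mechanism. It equals $\OPT$ for $u(x)=x$. Indeed, we may charge $P_i(t_i)$ in place of $p_i$. If $c=\inf P_i$ is negative, then every type of buyer $i$ has utility at least $-c$, so we may raise all of his payments by $-c$.

\smallskip\noindent\textbf{Sequential Mechanisms:} A \emph{sequential mechanism} visits the buyers in a fixed order. It shows each buyer a price in $[0,\infty]$ for every bundle of unsold items, with the empty bundle free, and the buyer takes a best bundle. The prices depend only on earlier purchases. These mechanisms are deterministic, DSIC and ex post IR. They include posted item prices with or without an entry fee, so the following holds.

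\begin{lemma}[\cite{CZ17,DKL20}]\label{lem:cited}
Suppose the type spaces are finite. For XOS valuations over independent items, some sequential mechanism has expected revenue $\Omega(\Rev)$. For subadditive valuations over independent items, some sequential mechanism has expected revenue $\Omega(\Rev/\log\log m)$.
\end{lemma}

\noindent\textbf{Huge Values:} Choose $L\ge0$ with
\[
\Pr[\max_iV_i>L]\le\tfrac12\le\Pr[\max_iV_i\ge L].
\]
The pair $(i,j)$ is \emph{huge} if $V_{ij}>L$, and buyer $i$ is huge if one of his pairs is. Put $q_i=\Pr[V_i>L]$ and $q_{ij}=\Pr[V_{ij}>L]$. Since $V_{ij}\le V_i$, independence gives
\begin{equation}\label{eq:rare}
\prod_{i,j}(1-q_{ij})\ge\prod_i(1-q_i)\ge\tfrac12,\qquad\text{hence}\qquad
\sum_iq_i\le\ln2,\quad\sum_{i,j}q_{ij}\le\ln2 .
\end{equation}
Let $D^\circ$ be $D$ conditioned on there being no huge pair. Its coordinates are still independent.

\smallskip\noindent\textbf{The Parameter $\alpha$:} Unless stated otherwise, our upper bounds hold in each of two regimes.
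\begin{itemize}
\item In the \emph{sequential regime}, $\alpha\ge1$ is any number for which some sequential mechanism earns at least $\Rev(D^\circ)/\alpha$ on $D^\circ$. Lemma~\ref{lem:cited} supplies such numbers. Our mechanisms are then TIE and ex post IR.
\item In the \emph{Bayesian regime}, $\alpha=2$ and nothing further is assumed. Our mechanisms are then BIC and interim IR.
\end{itemize}
Payments are nonnegative in both regimes.

We need one tail bound. It is a version of Hoffmann-J{\o}rgensen's inequality \cite{HJ74}, and is proved in the appendix.

\begin{lemma}\label{lem:hj}
Let $g(S)$ be subadditive over independent items, with $g(\{j\})\le L$ for all $j$. If $\Pr[g([m])>L]\le q\le\frac12$, then $\E[(g([m])-L)^+]\le4Lq$.
\end{lemma}

Let $C_i=v_i(t_i,\{j:V_{ij}\le L\})$ be buyer $i$'s value for the items that are not huge for him. Applying the lemma to $g(S)=v_i(t_i,\{j\in S:V_{ij}\le L\})$ gives
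\begin{equation}\label{eq:C}
\E[(C_i-L)^+]\le4Lq_i\qquad\text{and}\qquad\E[C_i]\le3L.
\end{equation}

\section{Known Utility Function: Prices and Lotteries}\label{sec:known}

In this section the mechanism may depend on $u$. We prove the following.

\begin{theorem}\label{thm:known}
Let the valuations be subadditive over independent items, and let $u$ be any utility function.
\begin{itemize}
\item[(a)] There is a mechanism with expected utility at least $\OPT/(10\alpha+25)$.
\item[(b)] In the sequential regime, there is a deterministic sequential mechanism with expected utility at least $\OPT_{\DSIC}/(10\alpha+18)$.
\end{itemize}
\end{theorem}

Section~\ref{sec:upper} bounds the optimum by three terms, and Section~\ref{sec:mech} gives a mechanism for each term. The proof of the bound is postponed to Section~\ref{sec:proof}.

\subsection{An Upper Bound on the Optimal Utility}\label{sec:upper}

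Let $G$ be the supremum, over admissible mechanisms for $D$, of the expected revenue from buyers who are not huge. The following comparison is proved in the appendix.

\begin{lemma}\label{lem:G}
$G\le\Rev(D^\circ)\le mL$.
\end{lemma}

For a random price $\eta\in[0,\infty]$, let $\pi_\eta(s)=\E[\eta\,\one(\eta\le s)]$. This is the expected payment of a buyer with value $s$ who faces $\eta$. Define
\[
\Lambda_{ij}(\eta)=\E\bigl[u(\pi_\eta(V_{ij}))\,\one(V_{ij}>L)\bigr],\qquad
\Lambda=\sum_{i,j}\sup_\eta\Lambda_{ij}(\eta).
\]
Let $\Lambda^{\dt}\le\Lambda$ be the same sum with each supremum restricted to constant prices. In $\Lambda_{ij}(\eta)$ the average over $\eta$ is taken \emph{inside} $u$. This is the source of the gap in the example above.

\begin{lemma}\label{lem:upper}
For every utility function $u$,
\[
\OPT\le u(G)+4.2\,u(L)+3.4\,\Lambda\qquad\text{and}\qquad
\OPT_{\DSIC}\le u(G)+4.2\,u(L)+3.4\,\Lambda^{\dt}.
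\]
\end{lemma}

\subsection{Three Mechanisms}\label{sec:mech}

\noindent\textbf{The Bundle Mechanism:} $\M_{\bun}$ offers the grand bundle to the buyers in turn at price $L$. It sells with probability at least $\frac12$, so
\begin{equation}\label{eq:bundle}
u(L)\le2\,\U(\M_{\bun}).
\end{equation}

\smallskip\noindent\textbf{The Base Mechanism:} In the sequential regime, $\M_{\base}$ is the sequential mechanism that earns at least $\Rev(D^\circ)/\alpha$ on $D^\circ$. We run it on $D$ with the same prices. In the Bayesian regime, take an admissible mechanism that earns at least $G/2$ from buyers who are not huge. Then $\M_{\base}$ uses its allocation rule and always charges buyer $i$ the amount $P_i(t_i)$. This leaves incentives unchanged. In neither regime does $\M_{\base}$ depend on $u$.

The analysis uses the following stopping argument.

\begin{lemma}\label{lem:stop}
Let $y_1,\dots,y_n\ge0$ be adapted to a filtration $(\mathcal F_i)$, and let $R=\sum_iy_i$. Suppose that, for some $A\ge0$,
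\[
\E[R]\ge A/\alpha,\qquad
\E\Bigl[\sum_{l>i}y_l\Bigm|\mathcal F_i\Bigr]\le A\ \text{ for all }i,\qquad
\sum_i\E[(y_i-L)^+]\le3L .
\]
Then every utility function satisfies $u(A+L)\le2\alpha\,\E[u(R)]+(3\alpha+1)\,u(L)$.
\end{lemma}

\begin{proof}
Put $Q=A+L$, which we may assume to be positive. On the event $R>Q$, let $\tau$ be the first index at which the partial sum exceeds $Q$. Then
\[
R\le Q+L+(y_\tau-L)^++\sum_{l>\tau}y_l .
\]
The event $\tau=i$ belongs to $\mathcal F_i$. Taking expectations gives
\[
A/\alpha\le\E[R]\le\E[\min(R,Q)]+(L+A)\Pr[R>Q]+3L\le2\,\E[\min(R,Q)]+3L .
\]
Hence $Q\le2\alpha\,\E[\min(R,Q)]+(3\alpha+1)L$. Multiply by $u(Q)/Q$, and use the inequality $\min(x,Q)\,u(Q)/Q\le u(x)$ at $x=R$ and at $x=L$.
\end{proof}

\begin{lemma}\label{lem:base}
Every utility function satisfies $u(G+L)\le4\alpha\,\U(\M_{\base})+(3\alpha+1)\,u(L)$.
\end{lemma}

\begin{proof}
Consider first the sequential regime. Draw the types from $D^\circ$, number the buyers in the order of their visits, and let $\mathcal F_i$ be generated by the first $i$ types. We apply Lemma~\ref{lem:stop} with $y_i=p_i$ and $A=\Rev(D^\circ)$.

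The first hypothesis is the choice of $\M_{\base}$. Given $\mathcal F_i$, the rest of the run is a sequential mechanism for the later buyers, whose types are independent of $\mathcal F_i$. Its expected revenue is at most $A$, which is the second hypothesis.

For the third, let $z_i$ be the probability under $D$ that buyer $i$ is not huge. A huge buyer has $V_i>L$, so under $D^\circ$ the event $V_i>L$ has probability $(q_i-1+z_i)/z_i\le q_i$. Since $p_i\le V_i$, Lemma~\ref{lem:hj} and \eqref{eq:rare} give $\sum_i\E[(p_i-L)^+]\le4L\ln2\le3L$.

Under $D$ there is no huge pair with probability at least $\frac12$, so $\E_{D^\circ}[u(R)]\le2\,\U(\M_{\base})$. The claim follows because $G\le A$.

In the Bayesian regime, draw the types from $D$, and take $A=G$ and $y_i=P_i(t_i)\,\one(i\text{ is not huge})$. These variables are independent, and their total mean lies in $[G/2,G]$. This gives the first two hypotheses. Interim IR gives $y_i\le C_i$, so the third follows from \eqref{eq:rare} and \eqref{eq:C}. Finally, $\E[u(R)]\le\U(\M_{\base})$.
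\end{proof}

\noindent\textbf{The Lottery Mechanism:} Let random prices $\eta_{ij}$ be given. Let $\theta_{ij}$ equal $L$ with probability $\frac12$, and $\max(L,\eta_{ij})$ otherwise. For each item $j$ and each $s>L$, buyer $i$'s menu contains the lottery $(j,s)$. This lottery awards item $j$ with probability $\Pr[\theta_{ij}\le s]$. The buyer pays $\E[\theta_{ij}\mid\theta_{ij}\le s]$ if he wins, and nothing otherwise.

The mechanism $\M_{\lot}$ visits the buyers in turn, and ends as soon as one of them takes a lottery. Each buyer takes one best lottery if it has positive expected utility, and declines otherwise. The mechanism is TIE. It is ex post IR because a lottery with positive expected utility has a price below the value of its item.

\begin{lemma}\label{lem:lottery}
$\U(\M_{\lot})\ge\frac14\sum_{i,j}\Lambda_{ij}(\eta_{ij})$. If the prices $\eta_{ij}$ are constants, some deterministic sequential mechanism has utility at least $\frac12\sum_{i,j}\Lambda_{ij}(\eta_{ij})$.
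\end{lemma}

\begin{proof}
Lottery $(j,s)$ gives buyer $i$ expected utility $\E[(V_{ij}-\theta_{ij})\one(\theta_{ij}\le s)]$, where the expectation is over $\theta_{ij}$. If $V_{ij}\le L$, this is never positive. If $V_{ij}>L$, it is maximized at $s=V_{ij}$, where it is positive. So when $(i,j)$ is the only huge pair, buyer $i$ is reached and takes $(j,V_{ij})$.

He then wins with probability $x\ge\frac12$, and his expected payment is $y\ge\frac12\pi_{\eta_{ij}}(V_{ij})$. Since $y/x\le2y$, the seller's expected utility is
\[
x\,u(y/x)\ge\tfrac12u(2y)\ge\tfrac12u(\pi_{\eta_{ij}}(V_{ij})).
\]
By \eqref{eq:rare}, no other pair is huge with probability at least $\frac12$, independently of $t_{ij}$. The events that a given pair is the only huge one are disjoint. Summing over pairs proves the first claim.

For the second claim, let buyer $i$ buy at most one item, with item $j$ priced at $\max(L,\eta_{ij})$, and stop after the first sale. Recommend a purchase of $j$ only if $V_{ij}>L$. When $(i,j)$ is the only huge pair, the revenue is at least $\eta_{ij}\one(\eta_{ij}\le V_{ij})=\pi_{\eta_{ij}}(V_{ij})$. Sum over pairs as before.
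\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Lemmas~\ref{lem:upper} and~\ref{lem:base}, together with \eqref{eq:bundle}, give
\begin{equation}\label{eq:main}
\OPT\le4\alpha\,\U(\M_{\base})+(6\alpha+11)\,\U(\M_{\bun})+3.4\,\Lambda .
\end{equation}
Lemma~\ref{lem:lottery} shows that $\Lambda$ is finite. It also shows that, for $\eta_{ij}$ close enough to optimal, $3.4\,\Lambda\le14\,\U(\M_{\lot})$. The best of the three mechanisms proves (a).

For (b), inequality \eqref{eq:main} holds with $\OPT_{\DSIC}$ and $\Lambda^{\dt}$ in place of $\OPT$ and $\Lambda$. By the second part of Lemma~\ref{lem:lottery}, $3.4\,\Lambda^{\dt}$ is at most $7$ times the utility of a deterministic sequential mechanism. The other two mechanisms are also deterministic and sequential, so we again take the best of the three.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}\label{sec:proof}

Let $W_{ij}=v_i(t_i,[m]\setminus\{j\})$. The main step is a bound on interim payments that holds for every type.

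\begin{lemma}\label{lem:marginal}
Fix an admissible mechanism, a buyer $i$ and an item $j$. There is a random price $\eta_{ij}$, whose distribution does not depend on $t_i$, such that for all $t_i$,
\[
P_i(t_i)\le2\,\pi_{\eta_{ij}}(V_{ij})+2\,W_{ij}.
\]
If every report wins item $j$ with probability $0$ or $1$, then $\eta_{ij}$ is a constant.
\end{lemma}

\begin{proof}
Let $x(t')$ be the probability that the report $t'$ wins item $j$. For $s\ge0$ define
\[
\Phi(s)=\max\Bigl\{0,\ \sup_{t'}\bigl(s\,x(t')-P_i(t')\bigr)\Bigr\}.
\]
This function is convex with slopes in $[0,1]$, and $\Phi(0)=0$ because payments are nonnegative. Its right derivative is therefore the distribution function of some $\zeta\in[0,\infty]$, and $\Phi(s)=\E[(s-\zeta)^+]$. If $x$ takes only the values $0$ and $1$, then $\zeta$ is the constant $\inf\{P_i(t'):x(t')=1\}$.

Fix $t_i$, and abbreviate $V=V_{ij}$, $W=W_{ij}$, $x=x(t_i)$ and $P=P_i(t_i)$. By subadditivity and monotonicity, truthful reporting gives the buyer utility at most $Vx+W-P$. By monotonicity, reporting $t'$ gives him at least $Vx(t')-P_i(t')$. Thus BIC and IR imply $Vx\ge\Phi(V)-W+P$. It follows that
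\[
\Phi(2V)\ge2Vx-P\ge2\Phi(V)-2W+P .
\]
Checking the cases $\zeta\le V$, $V<\zeta\le2V$ and $\zeta>2V$ shows that
\[
(2V-\zeta)^+-2(V-\zeta)^+\le\zeta\,\one(\zeta\le2V).
\]
With $\eta_{ij}=\zeta/2$ we obtain $P\le\Phi(2V)-2\Phi(V)+2W\le2\pi_{\eta_{ij}}(V)+2W$.
\end{proof}

We also need to control what a huge buyer's other items are worth. Call $j$ the \emph{favorite} of buyer $i$ if it is the first item maximizing $V_{ij}$, and denote it by $j(i)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:rest}
$\displaystyle\sum_i\E\bigl[u(W_{i,j(i)})\,\one(i\text{ is huge})\bigr]\le\ln2\,\bigl(3u(L)+\Lambda^{\dt}\bigr)$.
\end{lemma}

We can now prove Lemma~\ref{lem:upper}. Let $\M$ be admissible. Subadditivity of $u$, followed by Jensen's inequality on the payments of buyers who are not huge, gives
\begin{equation}\label{eq:split}
\U(\M)\le u(G)+\sum_i\E\bigl[u(p_i)\,\one(i\text{ is huge})\bigr].
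\end{equation}
By Jensen's inequality conditional on $t_i$, we may replace $p_i$ by $P_i(t_i)$. If $i$ is huge, then the pair $(i,j)$ with $j=j(i)$ is huge, and Lemma~\ref{lem:marginal} gives
\[
u(P_i(t_i))\le2\,u(\pi_{\eta_{ij}}(V_{ij}))+2\,u(W_{ij}).
\]
The first terms contribute at most $2\sum_{i,j}\Lambda_{ij}(\eta_{ij})\le2\Lambda$, and Lemma~\ref{lem:rest} bounds the second terms. Since $\Lambda^{\dt}\le\Lambda$,
\[
\U(\M)\le u(G)+6\ln2\cdot u(L)+(2+2\ln2)\,\Lambda .
\]
This proves the first inequality.

Now suppose that $\M$ is DSIC and ex post IR. In the $i$th term of \eqref{eq:split}, condition on the mechanism's coins and on the other buyers' types. What remains is a deterministic admissible mechanism for buyer $i$ alone, and his type is independent of the conditioning. Lemma~\ref{lem:marginal} applies to it with constant prices. The same calculation then holds with $\Lambda^{\dt}$ in place of $\Lambda$. \qed

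\section{Unknown Utility Function: Utility-Oblivious Mechanisms}\label{sec:unknown}

Neither $\M_{\base}$ nor $\M_{\bun}$ depends on $u$, so it remains to handle the term $\Lambda$. For regular values this term can be charged to $L$. For arbitrary values we choose one menu of lotteries for all utility functions.

\subsection{Regular Values}

For $\kappa\ge1$, call a nonnegative random variable $V$ \emph{$\kappa$-regular} if
\[
s\,\Pr[V\ge s]\le\kappa\,a\,\Pr[V>a]\qquad\text{whenever }0\le a<s\text{ and }\Pr[V>a]\le\tfrac12 .
\]
A continuous distribution that is regular in Myerson's sense \cite{M81} is $2$-regular. Indeed, its revenue curve $\rho$ is concave and nonnegative as a function of the sale probability. So for $q\le q'\le\frac12$ we have $\rho(q')\ge\frac{1-q'}{1-q}\rho(q)\ge\frac12\rho(q)$. The definition also covers finite distributions. For example, it holds with $\kappa=2$ for the distribution on $\{1,2,4,\dots,2^r\}$ with $\Pr[V\ge2^k]=2^{-k}$.

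\begin{theorem}\label{thm:regular}
Let the valuations be subadditive over independent items, and let every $V_{ij}$ be $\kappa$-regular. There is one mechanism whose expected utility is at least $u(\Rev)/(10\alpha+14\kappa)$ for every utility function $u$.
\end{theorem}

\begin{proof}
We first apply Lemma~\ref{lem:upper} to the linear utility function. For every price $s$,
\[
s\,\Pr[V_{ij}\ge s,\ V_{ij}>L]\le\kappa Lq_{ij}.
\]
This is clear for $s\le L$. For $s>L$ it is the definition of $\kappa$-regularity with $a=L$, which applies because $q_{ij}\le\frac12$. With linear utility, $\Lambda_{ij}(\eta)$ is the average of the left side over $s=\eta$. Hence $\Lambda\le\kappa L\ln2$ by \eqref{eq:rare}, and
\[
\Rev\le G+4.2L+3.4\,\kappa L\ln2\le G+7\kappa L .
\]
Now let $u$ be arbitrary. By Lemma~\ref{lem:base} and \eqref{eq:bundle},
\[
u(\Rev)\le u(G+L)+(7\kappa-1)\,u(L)\le4\alpha\,\U(\M_{\base})+(6\alpha+14\kappa)\,\U(\M_{\bun}).
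\]
Mix the two mechanisms. The mixing probabilities do not depend on $u$.
\end{proof}

The theorem can also be read without utility functions. Put $c=10\alpha+14\kappa$ and take $u(x)=\min(x,\Rev)$. Then the mechanism earns at least $\Rev/(2c)$ with probability at least $1/(2c)$.

\subsection{Arbitrary Values}

\begin{theorem}\label{thm:range}
\begin{itemize}
\item[(a)] Let the valuations be subadditive over independent items, with every $V_{ij}$ in $\{0\}\cup[1,h]$. Let $K\ge2$ be an integer with $K^K\ge h$. There is one mechanism whose expected utility is at least $\OPT/(10\alpha+11+28K)$ for every utility function.
\item[(b)] For every integer $K\ge3$ there is an instance with one buyer, one item and values in $[1,K^{K-1}]$ on which every admissible mechanism has expected utility at most $4\,\OPT/K$ for some utility function.
\end{itemize}
In particular, the best utility-oblivious approximation factor for admissible mechanisms is $\Theta(\log h/\log\log h)$.
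\end{theorem}

\noindent\textbf{Overall Idea:} As in \cite{SY10}, it is enough to consider capped utilities $u_B(x)=\min(x,B)$. We cut $[1,h]$ into $K$ blocks, each spanning a factor $K$, and give weight $1/K$ to the best price in each block. Two losses seem to arise. One comes from the weight, and the other from the chosen price exceeding the cap by a factor of up to $K$. With a random posted price these losses would multiply. With a lottery the weight scales the payment down \emph{before} the cap is applied, so only one of them is incurred.

\smallskip\noindent\textbf{The Mechanism:} Fix a pair $(i,j)$ and let $r(s)=s\,\Pr[V_{ij}\ge s,\ V_{ij}>L]$. For $b=1,\dots,K$, let $s_b$ maximize $r$ on the block $[K^{b-1},K^b]$. A maximizer exists because $r$ is upper semicontinuous. Let $\eta^*_{ij}=s_b$ for a uniformly random $b$. We mix $\M_{\base}$, $\M_{\bun}$ and the lottery mechanism built from the prices $\eta^*_{ij}$.

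\begin{lemma}\label{lem:ladder}
For every utility function and every random price $\eta$, we have $\Lambda_{ij}(\eta)\le2K\,\Lambda_{ij}(\eta^*_{ij})$.
\end{lemma}

\begin{proof}
Both sides are linear in $u$ and involve only its values on $[0,h]$. On this interval, $u=\int u_B\,d\mu(B)$ for a nonnegative measure $\mu$ on $(0,h]$. So we may assume that $u=u_B$ with $0<B\le h$. Write $V=V_{ij}$.

If $V\le B$, only prices $\eta\le B$ contribute to $\pi_\eta(V)$. If $V>B$, the utility is at most $B$. Therefore
\[
\Lambda_{ij}(\eta)\le\E[r(\eta)\,\one(\eta\le B)]+r(B)\le2\sup_{0<s\le B}r(s).
\]
Fix $s\in(0,B]$, put $\tilde s=\max(s,1)$, and let $b$ be a block containing $\tilde s$. No value lies in $(0,1)$, so $r(s)=(s/\tilde s)\,r(\tilde s)\le(s/\tilde s)\,r(s_b)$. Whenever $V\ge s_b$ we have $\pi_{\eta^*_{ij}}(V)\ge s_b/K$. Using $s_b\le K\tilde s$ and $s\le\min(B,\tilde s)$, we get
\[
\Lambda_{ij}(\eta^*_{ij})\ge\min\Bigl(\frac{s_b}K,B\Bigr)\frac{r(s_b)}{s_b}
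=r(s_b)\min\Bigl(\frac1K,\frac B{s_b}\Bigr)
\ge r(s_b)\,\frac{s}{K\tilde s}\ge\frac{r(s)}K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For (a), Lemmas~\ref{lem:lottery} and~\ref{lem:ladder} give $\Lambda\le8K\,\U(\M_{\lot})$ for every $u$. Substitute this in \eqref{eq:main}, and mix the three mechanisms with weights $4\alpha$, $6\alpha+11$ and $28K$.

For (b), let the value $V$ be supported on the points $T_k=K^{k-1}$, $k=1,\dots,K$, with $\Pr[V\ge T_k]=(2/K)^{k-1}$. For the utility function $u_{T_k}$, posting the price $T_k$ shows that $\OPT\ge2^{k-1}$.

Take any admissible mechanism. Let $x_k$ and $P_k$ be the allocation probability and expected payment at value $T_k$, and put $x_0=P_0=0$. Truthfulness makes $x_k$ nondecreasing, so the increments $\xi_k=x_k-x_{k-1}$ are nonnegative and sum to at most $1$. Truthfulness and IR also give $P_k\le P_{k-1}+T_k\xi_k$, and hence $P_k\le\sum_{l\le k}\xi_lT_l$.

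To bound the utility under $u_{T_k}$, use the expected payment when $V\le T_k$ and the cap when $V>T_k$. This gives at most
\[
\sum_{l\le k}\xi_lT_l\Pr[V\ge T_l]+T_k\Pr[V>T_k]
\le2^{k-1}\Bigl(\sum_{l\le k}\xi_l2^{l-k}+\frac2K\Bigr).
\]
The terms in parentheses sum over $k$ to at most $2\sum_l\xi_l+2\le4$. So one of them is at most $4/K$, which proves (b).

The final statement follows from (b) and from (a) in the Bayesian regime, since the least $K$ with $K^K\ge h$ is $\Theta(\log h/\log\log h)$.
\end{proof}

\appendix
\section{Omitted Proofs from Sections~\ref{sec:prelim} and~\ref{sec:known}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:hj}]
If $L=0$, then $g$ vanishes. Otherwise let $a_k=\Pr[g([m])>(2k-1)L]$, so that $a_1\le q$. Let $\tau$ be the first index with $g(\{1,\dots,\tau\})>L$. Such an index exists with probability at most $q$, and subadditivity gives $g(\{1,\dots,\tau\})\le2L$.

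If $g([m])>(2k+1)L$, then $\tau$ exists and $g(\{\tau+1,\dots,m\})>(2k-1)L$. The event $\tau=l$ depends only on the first $l$ coordinates. It is therefore independent of $g(\{l+1,\dots,m\})$, which is at most $g([m])$. Hence $a_{k+1}\le q\,a_k$, and so $a_k\le q^k$. Finally,
\[
\E[(g([m])-L)^+]\le2L\sum_{k\ge1}a_k\le\frac{2Lq}{1-q}\le4Lq.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Let $\M$ be admissible for $D$, and let $z_i$ be the probability that buyer $i$ is not huge. Define a mechanism for $D^\circ$ as follows. Independently for each $i$, with probability $z_i$, pass buyer $i$'s report to $\M$ and give him the resulting bundle and payment. Otherwise, pass to $\M$ a fresh type drawn conditionally on being huge, and give buyer $i$ nothing at no charge.

When the other buyers are truthful, $\M$ sees their types distributed as in $D$. So buyer $i$'s interim utility from any report is $z_i$ times its value in $\M$, and the new mechanism is BIC and interim IR. Its expected revenue is
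\[
\sum_iz_i\,\E[P_i(t_i)\mid i\text{ is not huge}],
\]
which is the revenue of $\M$ from buyers who are not huge. This proves $G\le\Rev(D^\circ)$. Under $D^\circ$, subadditivity bounds the welfare of every allocation by $mL$, so $\Rev(D^\circ)\le mL$ by IR.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Subadditivity of $v_i$ and of $u$ gives
\[
u(W_{i,j(i)})\le u(C_i)+\sum_{k\ne j(i)}u(V_{ik})\,\one(V_{ik}>L).
\]
We bound the two parts in turn.

If $(i,j)$ is huge, then $C_i$ equals $C_i^{(j)}=v_i(t_i,\{k\ne j:V_{ik}\le L\})$. This variable is independent of $t_{ij}$ and never exceeds $C_i$. By a union bound over $j$, Jensen's inequality and \eqref{eq:C},
\[
\E[u(C_i)\,\one(i\text{ is huge})]\le\sum_jq_{ij}\,\E[u(C_i^{(j)})]\le\sum_jq_{ij}\,u(3L)\le3u(L)\sum_jq_{ij}.
\]

If $k$ is not the favorite, some $j\ne k$ has $V_{ij}\ge V_{ik}$. Condition on $V_{ik}=s>L$. By independence and a union bound, the expected contribution of item $k$ is at most
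\[
\sum_{j\ne k}u(s)\,\Pr[V_{ij}\ge s]=\sum_{j\ne k}\Lambda_{ij}(s)\le\Lambda^{\dt},
\]
where $\Lambda_{ij}(s)$ refers to the constant price $s$. So item $k$ contributes at most $q_{ik}\Lambda^{\dt}$. Summing both parts over all buyers and using \eqref{eq:rare} proves the lemma.
\end{proof}

\end{document}
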